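\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\kbar}{{\overline{k}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
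\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[The fourfold of lines on two quadrics]{On the rationality of the fourfold of lines on two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rationality, Fano fourfold, conic bundle, symmetric square, quantum cohomology}

\begin{abstract}
For a smooth intersection of two quadrics in $\bP^6$ over any field of characteristic zero, we decide whether its Fano fourfold of lines is rational. We do the same for the symmetric square of every conic bundle surface over $\bP^1$. Irrationality is detected by a nilpotent element in big quantum cohomology at a generic Galois-invariant parameter.
\end{abstract}

\maketitle

\section{Introduction}

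Let $X\subset\bP^6$ be a smooth complete intersection of two quadrics over a field $k$ of characteristic zero, and put $\Gamma=\Gal(\kbar/k)$. The lines on $X$ form a smooth Fano fourfold $F$. Over $\kbar$, it is rational and has Picard rank $8$ \cite{AC}. It is the second member of a series: the $(g-2)$-planes on two quadrics in $\bP^{2g}$ form a Fano variety of dimension $2g-2$. For $g=2$, this is a quartic del Pezzo surface, whose rationality over $k$ is decided by the work of Manin and Iskovskikh \cite{Is}.

We solve the same problem for $F$. The answer involves the following number.

\begin{definition}
Over $\kbar$, the pencil of quadrics through $X$ has seven singular members, each with two families of $3$-planes. Let $s(X)$ be the number of those whose two families are interchanged by some element of $\Gamma$.
\end{definition}

\noindent
We prove in Theorem~\ref{thm:lines} that \emph{$F$ is $k$-rational if and only if $F(k)\neq\emptyset$, the $\Gamma$-module $\Pic(F_\kbar)$ is stably permutation, and $s(X)\le5$.} In particular, $F$ is never rational when it has Picard rank one over $k$.

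Rationality criteria over arbitrary fields of characteristic zero are known for two quadrics in $\bP^5$ \cite{HT,BW} and for many other Fano threefolds \cite{KP}. Over $\bR$, there is one for $X$ itself \cite{HKT}. The closest earlier work is that of Ji and Suzuki \cite{JS}. They show that $F$ is unirational if $X$ contains a line over $k$, and rational if $X$ contains a plane over $k$. They obtain a complete criterion for $k=\bR$. They also prove that $F$, when it has a point, is birational to $\Sym^2S$ for a conic bundle surface $S$. As they point out, a symmetric power of an irrational variety can be rational, so the theory of surfaces does not settle the question.

We therefore treat $\Sym^2S$ for every relatively minimal conic bundle $S\to\bP^1$, say with $s$ singular geometric fibres (Theorem~\ref{thm:sym}). The key step is Theorem~\ref{thm:key}: for $s\ge6$, the quantum cohomology of a model of $\Sym^2S$ contains a nilpotent element whose fourth power is not zero. This is impossible on a rational fourfold (Theorem~\ref{thm:obstruction}). The obstruction can be present even when the fourfold becomes rational over two extensions of coprime degrees (Example~\ref{ex}).

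The use of quantum cohomology against rationality is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. Like their work, ours rests on Iritani's blow-up theorem \cite{I1,I2}. Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} treat conic bundles by starting from the product defined by vertical curves, and we do the same for a fibration in quadric surfaces. Monodromy is used in place of Gromov--Witten computations in \cite{BFGMP}.

\begin{remark}
For $s\in\{4,5\}$, we need that a stably rational quartic del Pezzo surface becomes rational after multiplication by $\bP^2$. Tschinkel and Zhang \cite{TZ} prove this with $\bP^{11}$, and Shepherd-Barron \cite{SB} with $\bP^2$ for one of the four minimal types. We recall an announcement of the general statement by T.~Rudd, based on dividing the torsor of \cite{TZ} by a subtorus. Lacking a reference, we give a proof along such lines in Proposition~\ref{prop:dp4}. We claim no priority for that statement or that idea.
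\end{remark}

\section{Conic bundles}

We write $\oY=Y_\kbar$. The word ``rational'' and the sign $\sim$ for birational equivalence refer to $k$. A $\Gamma$-lattice is \emph{stably permutation} if its sum with some permutation lattice is a permutation lattice. For smooth projective geometrically rational $Y$, this property of $\Pic(\oY)$ is a stable birational invariant \cite[Appendix~2.A]{CS}.

Let $S\to\bP^1$ be a conic bundle, with $S$ a smooth projective surface. Let $f$ be the class of a fibre, and let $F_i^+\cup F_i^-$ be the singular fibres, lying over $t_1,\dots,t_s\in\bP^1(\kbar)$. The group $\Gamma$ fixes $K_S$ and $f$. It acts on the classes $F_i^+-F_i^-$ through the Weyl group $W(D_s)$, that is, by permutations with an even number of sign changes. We assume that $S$ is \emph{relatively minimal}: each $F_i^+$ is conjugate to $F_i^-$. In particular, $s\neq1$.

\begin{lemma}\label{lem:small}
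{\rm a)} If $s\le3$, then $\Sym^2S$ is rational.

{\rm b)} Let $s\in\{4,5\}$, and let $\Pic(\oS)$ be stably permutation. Then $S$ is birational to a quartic del Pezzo surface with a $k$-point, and $\Sym^2S\sim S\times\bP^2$.
\end{lemma}

\begin{proof}
For $s\in\{2,3,5\}$, the surface $S$ is del Pezzo of degree $8-s$ \cite[Theorem~5]{Is}.

a) If $s=0$, the Brauer class of the generic fibre is constant. Hence $S\sim C\times\bA^1$ for a conic $C$, and $\Sym^2S\sim\Sym^2C\times\bA^2=\bP^2\times\bA^2$. If $s=3$, then $S$ is rational, and the same argument applies with $C=\bP^1$. If $s=2$, then $|-K_S-f|$ maps $S$ birationally onto a quadric in $\bP^3$. Thus $\Sym^2S$ is birational to the Grassmannian of lines in $\bP^3$.

b) If $s=5$, then $S$ is a cubic surface, and we contract the line of class $-K_S-f$.

Let $s=4$. Suppose that no singular fibre is defined over $k$. The orbits of the Galois image on the $F_i^\pm$ then have size $4$ or $8$, so a Sylow $2$-subgroup has the same orbits. This subgroup preserves a partition of the fibres into halves, say $\{1,2\}$ and $\{3,4\}$. The stabilizer of the halves is transitive on the four components of each half. A transitive group of signed permutations of two letters contains $-1$. So there are elements $g,g'$ acting as $-1$ on the first and the second half, respectively.

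Both make an even number of sign changes on each half, hence send $\alpha=F_1^+-F_2^-$ to $\pm\alpha$. A class fixed by $G=\langle g,g'\rangle$ has the same degree on all $F_i^\pm$, whereas $\alpha F_1^+=-1$ and $\alpha F_3^+=0$. Thus $\alpha$ is $G$-invariant modulo $2$, but not congruent to an invariant class. This gives $H^1(G,\Pic(\oS))\neq0$, a contradiction.

The node of a singular fibre is therefore a $k$-point, and $S(k)$ is Zariski dense \cite[Corollary~8]{KM}. A geometric section $C$ has a conjugate $C'\neq C$, and $2C^2\ge(C-C')^2\ge-4$. So there are only finitely many negative sections, all of square $\ge-2$. Make an elementary transformation at a $k$-point lying on a smooth fibre and on none of these. Afterwards, all sections have square $\ge-1$, and some section has square $-1$. Over $\kbar$, contract this section and the four fibre components that miss it. This exhibits the surface as $\bP^2$ blown up in five distinct points, no three collinear. Hence it is del Pezzo.

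In both cases, $S$ is birational to a smooth cubic surface. A general pair of points on a cubic surface amounts to the third point of their secant and a line through that point. Therefore $\Sym^2S\sim S\times\bP^2$.
\end{proof}

\begin{proposition}\label{prop:dp4}
Let $S'$ be a quartic del Pezzo surface with a $k$-point and with stably permutation geometric Picard group. Then $S'\times\bP^2$ is rational.
\end{proposition}

\begin{proof}
If $S'$ is not minimal, it is rational, so let it be minimal. Denote its lines, as usual, by $E_i$, $L_{ij}$ and $C$. By \cite[Theorem~4.19]{KST}, the Galois image is conjugate to a subgroup of the group of type $I_3$; see \cite[Proposition~4.1 and the proof of Lemma~4.2]{TZ}. The generators given there preserve a quadrilateral of lines. After renumbering, it is $C,E_4,L_{45},E_5$.

The set $S'(k)$ is dense. Choose a general $k$-point, and a universal torsor $\cT\to S'$ with a $k$-point $p$ above it. Let $T$ be the N\'eron--Severi torus. The Cox coordinates $e_i,l_{ij},c$ embed $\cT_\kbar$ in $\bA^{16}$, and $\Gamma$ permutes the coordinate axes as it permutes the lines \cite[Section~3]{TZ}. Each side of the quadrilateral meets three of the twelve other lines. The corresponding coordinates
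\[
v_1=(e_1,e_2,e_3),\quad v_2=(l_{14},l_{24},l_{34}),\quad v_3=(l_{23},l_{13},l_{12}),\quad v_4=(l_{15},l_{25},l_{35})
\]
run through vector spaces $V_i$, $i\in\bZ/4$, which $\Gamma$ permutes.

Any three singular members of a pencil of conics give a trinomial relation with non-zero coefficients. Thus $e_4l_{14}$ and $e_5l_{15}$ are combinations of $e_2l_{12}$ and $e_3l_{13}$, while $l_{45}l_{23}$ and $ce_1$ are combinations of $l_{24}l_{35}$ and $l_{25}l_{34}$. Hence $\cT$ maps birationally onto a closed eightfold $N\subset\bigoplus V_i$. Four further trinomials have the form
\begin{equation}\label{eq:B}
B_i(v_i,v_{i+1})=0\qquad(i\in\bZ/4),
\end{equation}
with $B_i$ diagonal and non-degenerate. The projection $N\to V_1\oplus V_3$ is dominant, since $v_1,v_3$ are the Cox coordinates of a sextic del Pezzo surface. Over the open set of those $(v_1,v_3)$ for which \eqref{eq:B} leaves one line for $v_2$ and one for $v_4$, the solutions form a vector bundle of rank two. For dimension reasons, $N$ contains this bundle.

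Let $p_i\in V_i$ be the components of $p$. We claim that $\psi\colon N\to\bigoplus V_i/\kbar p_i$ is birational. On replacing $v_i$ by $v_i+\lambda_ip_i$, equations \eqref{eq:B} become linear in the $\lambda_i$, with determinant
\[
\Delta=\prod_iB_i(p_i,v_{i+1})-\prod_iB_i(v_i,p_{i+1}).
\]
It suffices to find a point of $N$ where $\Delta\neq0$. Take $v_1$ general subject to $B_1(v_1,p_2)=0$, then $v_3$ general, and solve for non-zero $v_2,v_4$. The second product vanishes. As $p$ is general and $l_{14}l_{25}/l_{15}l_{24}$ is not constant, the forms $B_1(\cdot,p_2)$ and $B_4(p_4,\cdot)$ are not proportional. So $B_4(p_4,v_1)\neq0$, and clearly $B_2(p_2,v_3)\neq0$. Finally, $v_2$ and $v_4$ span general lines in $\ker B_1(v_1,\cdot)$ and $\ker B_4(\cdot,v_1)$. These planes move with $v_1$, so $B_1(p_1,v_2)$ and $B_3(p_3,v_4)$ are non-zero. This proves the claim.

Let $T'\subset T$ be the common kernel of the characters $E_1-E_2$ and $E_2-E_3$. This $k$-torus acts on each $V_i$ by a scalar, and the four scalars identify $T'_\kbar$ with $\mathbb{G}_m^4$. The map $\psi$ is $T'$-equivariant and defined over $k$. Hence $\cT/T'\sim\prod\bP(V_i/\kbar p_i)$. This is the Weil restriction of $\bP^1$ from a quartic \'etale algebra, so it is rational. On the other hand, $\cT$ is generically trivial because the characters of $T$ form a stably permutation lattice. Thus $\cT/T'\sim S'\times T/T'$, and the two-dimensional torus $T/T'$ is rational \cite{Vo}.
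\end{proof}

\section{The obstruction}

In this section and the next, $k$ is finitely generated over $\bQ$. Fix embeddings $\kbar\subset\bC$ and $\bQ_\ell\subset\bC$. For a smooth connected projective $k$-scheme $Y$, put
\[
H(Y)=\bigoplus_pH^{2p}(Y),\qquad H^{2p}(Y)=H^{2p}_{\text{\rm\'et}}(\oY,\bQ_\ell(p))\otimes\bC.
\]
This is the even cohomology of $Y(\bC)$, endowed with an action of $\Gamma$. Genus-zero Gromov--Witten invariants, with or without descendants, are $\Gamma$-invariant, since the virtual classes are algebraic and compatible with conjugation.

Let $\Lambda(Y)$ be the group of curve classes on $\oY$ modulo those orthogonal to $H^2(Y)^\Gamma$. We let the Novikov monomial $Q^d$ depend only on the image of $d$ in $\Lambda(Y)$. For a variable $\tau\in H(Y)^\Gamma$, the big quantum product on all of $H(Y)$ is given by
\[
\int(a\star b)\,b'=\sum_{d,n}\frac{Q^d}{n!}\langle a,b,b',\tau,\dots,\tau\rangle_{0,n+3,d}.
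\]
Let $\tau'$ and $\tau''$ be the parts of $\tau$ in $H^2$ and $H^{\ge4}$. By the divisor, string and dimension axioms, the structure constants have the form
\begin{equation}\label{eq:shape}
\sum_{d\in\Lambda(Y)}Q^de^{\tau'\cdot d}f_d(\tau'')
\end{equation}
with polynomials $f_d$. They generate an integral domain.

\begin{definition}
Let $\QH(Y)$ be the resulting algebra over the fraction field of this domain. Let $\nu(Y)$ be the least $n\ge1$ such that the $n$-th power of its nilradical is zero.
\end{definition}

\noindent
Extending the field of scalars of $\QH(Y)$ does not change this number. If $k'$ is the field of constants of $Y$, then $\QH(Y)$ is a product of copies of the algebra of the $k'$-variety $Y$. So $\nu(Y)$ may be computed over $k'$.

\begin{proposition}\label{prop:blowup}
Let $\widetilde Y$ be the blow-up of a geometrically connected $Y$ along a smooth connected $k$-subscheme $Z$ of codimension $r\ge2$. Then $\nu(\widetilde Y)=\max(\nu(Y),\nu(Z))$.
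\end{proposition}

\begin{proof}
Iritani's theorem \cite[Theorem~5.18]{I1}, restricted to even classes, says the following. Adjoin a variable $\fq^{\pm1/(2r-2)}$ to the Novikov ring of $Y$. Send a Novikov monomial of $\widetilde Y$ or $Z$ to that of its image in $Y$, multiplied by $\fq^{-E\cdot d}$ or $\fq^{-c_1(N_{Z/Y})\cdot d/(r-1)}$, respectively; here $E$ is the exceptional divisor. Then there is an invertible formal change of variables
\[
H(\widetilde Y)\ni\tilde\tau\longmapsto(\tau,\varsigma_0,\dots,\varsigma_{r-2})\in H(Y)\oplus H(Z)^{r-1}
\]
under which the quantum $D$-module of $\widetilde Y$ becomes the direct sum of those of $Y$ and of $r-1$ copies of $Z$. The value $(\tau^\circ,\varsigma_j^\circ)$ at $Q=\tilde\tau=0$ depends only on $\fq$, and its part in $H^2$ is constant. Setting the loop parameter to zero shows that the Jacobian is an isomorphism of algebras
\begin{equation}\label{eq:iritani}
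(H(\widetilde Y),\star_{\tilde\tau})\cong(H(Y),\star_\tau)\times\prod_j(H(Z),\star_{\varsigma_j}).
\end{equation}
When $Z_\kbar$ is disconnected, its terms are direct sums over the components; compare the equivariant version in \cite[Theorem~5.2]{Fa}.

The change of variables is determined by a unique Birkhoff factorization \cite[Section~5.8]{I1}. The input consists of the descendant invariants of $Y$ and $Z$, and of initial values built from pull-backs, push-forwards and Chern classes of $N_{Z/Y}$. All of this is $\Gamma$-equivariant, hence so is the change of variables. This is the argument given for the Hodge group in \cite[Proposition~8 and Lemma~10]{I2}.

Now pass to $\Lambda(Y)$ and restrict to the $\Gamma$-fixed loci. Then \eqref{eq:iritani} holds over a domain in which the coordinates of $\tau-\tau^\circ\in H(Y)^\Gamma$ and $\varsigma_j-\varsigma_j^\circ\in H(Z)^\Gamma$ are independent formal variables. Each of the substitutions into this domain is injective on series \eqref{eq:shape}. Indeed, only finitely many $d$ lie over a given class of $\Lambda(Y)$, the exponentials $e^{\tau'\cdot d}$ are linearly independent, and the $f_d$ are merely translated. So the factors in \eqref{eq:iritani} yield scalar extensions of $\QH(\widetilde Y)$, $\QH(Y)$ and $\QH(Z)$.
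\end{proof}

The algebra $\QH(Y)$ depends on $\Gamma$ only through $H(Y)^\Gamma$. We may therefore use symmetries that fix the invariant classes but do not come from $\Gamma$, as is done for effective cones in \cite[Section~2]{DEJ}.

\begin{lemma}\label{lem:surfaces}
If $\dim Z\le2$, then $\nu(Z)\le4$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is geometrically connected. The claim is clear if $\dim H(Z)\le4$, so let $Z$ be a surface. By Proposition~\ref{prop:blowup}, we may assume that it is minimal over $k$. If $K_Z$ is nef, the dimension axiom gives $H^{2a}\star H^{2b}\subset H^{\ge2a+2b}$, and $\nu(Z)\le3$. Otherwise, $Z$ is a del Pezzo surface with $H^2(Z)^\Gamma=\bC K_Z$, or a conic bundle over a curve with $H^2(Z)^\Gamma=\bC K_Z+\bC f$.

If $E,E'$ are disjoint $(-1)$-curves on $Z_\bC$, the reflection in $E-E'$ preserves Gromov--Witten invariants. Indeed, it is the monodromy obtained by contracting the two curves and exchanging the two points along a path. Assume $\dim H(Z)>4$. In the del Pezzo case, let $W$ be the group permuting the exceptional classes of a birational morphism $Z_\bC\to\bP^2$. For a conic bundle with $s$ singular fibres, we have $s\ge2$, since Galois sign changes come in pairs. Here, let $W=W(D_s)$ be generated by the reflections in differences of components of distinct fibres.

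In both cases, $W$ fixes $H(Z)^\Gamma$. It therefore acts on $\QH(Z)$ by linear algebra automorphisms preserving the Poincar\'e pairing. Its invariants have dimension $4$. Every non-trivial irreducible constituent is self-dual and occurs once.

Let $\fm$ be the nilradical. Write $\fm=\fm^W+\fm^2+U$, where $U$ is the sum of the non-trivial constituents of $\fm$ that do not lie in $\fm^2$. Then $U$ is orthogonal to the ideal $\fm^2$, so $U\star\fm^2=0$. Also $(\fm^W)^4=0$, because $\dim\fm^W\le3$. Hence $\fm^4\subset\fm^5$, and $\fm^4=0$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
A smooth projective rational fourfold $Y$ has $\nu(Y)\le4$.
\end{theorem}

\begin{proof}
The small quantum cohomology of $\bP^4$ is semisimple, so $\nu(\bP^4)=1$. Weak factorization over $k$ \cite{AKMW} joins $Y$ to $\bP^4$ by blow-ups and blow-downs of smooth projective fourfolds, with smooth centres of dimension at most two. Apply Proposition~\ref{prop:blowup} and Lemma~\ref{lem:surfaces}.
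\end{proof}

\section{The computation}

Let $S\to\bP^1$ be relatively minimal with $s\ge2$. Identify $\Sym^2\bP^1$ with $\bP^2$. The divisors containing $t_i$ form a line $L_i$, and no three of these lines meet.

\begin{lemma}\label{lem:model}
There are a smooth projective fourfold $Y$ over $k$ and a morphism $\pi\colon Y\to\bP^2$ that agrees with $\Sym^2S\to\bP^2$ over the reduced divisors, with the following properties. Put $h=\pi^*c_1(\mathcal{O}(1))$ and $c=c_1(Y)$.

{\rm a)} We have $\pi^*L_i=D_i^++D_i^-$, where $D_i^\pm$ has fibre $F_i^\pm\times S_t$ over $t_i+t$ for $t\neq t_i$. Each $D_i^\pm$ is the exceptional divisor of a blow-up over $\bP^2$ along a smooth surface $Z_i^\pm$ whose normal bundle has first Chern class $h$.

{\rm b)} The intersection $D_i^+\cap D_i^-$ is isomorphic to $\oS$, and $h$ restricts to $f$ on it. For $i\neq j$, each of the four surfaces $D_i^\pm\cap D_j^\pm$ is $\bP^1\times\bP^1$, ruled by fibres of the two exceptional divisors.

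{\rm c)} The space $H(Y)$ is spanned by algebraic classes and has dimension $10+4s+\binom s2$. The classes $h$, $c$ and $\delta_i=D_i^+-D_i^-$ form a basis of $H^2(Y)$.

{\rm d)} The class $c$ is $\pi$-ample. The curves of $c$-degree one in fibres of $\pi$ are the fibres of the maps $D_i^\pm\to Z_i^\pm$.
\end{lemma}

\begin{proof}
Over $\kbar$, contract all $F_i^+$. The result is the scheme $\Quot^1(U)$ of subsheaves of colength one in a rank two bundle $U$ on $\bP^1$. Let $U_i\subset U$ be the image of $F_i^+$. For $n\in\{1,2\}$, let $M_n$ parametrize the tuples of subsheaves $(E,E_1,\dots,E_s)$ of $U$ with
\[
\operatorname{length}(U/E)=n,\qquad E_i\subset E\cap U_i,\qquad E/E_i\cong\kbar(t_i).
\]
Let $\cE$ be the universal subsheaf on the smooth variety $\Quot^n(U)$. Choosing $E_i$ means choosing a line in the kernel of $\cE_{t_i}\to U/U_i$. This map vanishes on the subscheme $\Quot^{n-1}(U_i)$, of codimension two. Hence $M_1=\oS$. For $n=2$, any two of the surfaces $\Quot^1(U_i)$ meet in one reduced point, and no three meet. So $M_2$ is their iterated blow-up, in any order. Let $\pi$ send a tuple to the divisor of $\det E\to\det U$. Intersecting two tuples from $M_1$ identifies $\Sym^2\oS$ with $M_2$ over the reduced divisors.

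Contracting $F_i^-$ instead of $F_i^+$ replaces $(U,U_i,U_j)$ by $(U_i,U(-t_i),U_i\cap U_j)$. The rule $(E,E_i,E_j)\mapsto(E_i,E(-t_i),E_i\cap E_j)$ identifies the two moduli spaces, compatibly with their maps to $\Sym^2\oS$. So the model $M_2$ is independent of choices. The Galois descent datum of $\Sym^2\oS$ therefore extends to it, and defines $Y$.

a) The map $\cE_{t_i}\to U_{t_i}$ is triangular. Its diagonal entries vanish on $D_i^+=\{E\subset U_i\}$ and $D_i^-=\{E_i\subset U(-t_i)\}$. These are the exceptional divisors in the two descriptions, when the $i$-th surface is blown up last. The normal bundle is $\cE_{t_i}^\vee$, and $c_1(\cE_{t_i}^\vee)=h$.

b) The first intersection is the space $M_1$ for $(U_i,U(-t_i),U_i\cap U_j)$. In a suitable description, each of the others is the fibre over the common point of two centres.

c) As $U$ splits, a torus acts on $\Quot^2(U)$ with ten fixed points. The $i$-th centre is a rational ruled surface blown up in $i-1$ points. This gives the first assertion. The fibres of $\Quot^2(U)\to\bP^2$ are irreducible quadric surfaces, and monodromy exchanges the rulings. So $H^2(\Quot^2(U))$ is spanned by $h$ and the relatively ample class $\lambda=c_1(\det H^0(U/E))$, and the anticanonical class is $2\lambda$ modulo $h$.

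d) Let $\lambda'$ be the analogous class for $E'=\bigcap E_i\subset U'=\bigcap U_i$. Then $\lambda'=\lambda-\sum D_i^+$, so $c\equiv\lambda+\lambda'$ modulo $h$. The map $M_2\to\Quot^2(U)\times\Quot^2(U')$ is injective, hence $c$ is $\pi$-ample. A vertical curve of degree one is contracted by one of the two projections, which proves the last claim.
\end{proof}

By minimality, the span of the $\delta_i$ contains no non-zero $\Gamma$-invariant class. Thus $H^2(Y)^\Gamma=\bC h+\bC c$.

Let $\cV=(H(Y),\circ)$ be the \emph{vertical algebra}: the small quantum product in which $Q^d$ is replaced by $1$ if $h\cdot d=0$, and by $0$ otherwise. We write $x,y,z_i$ for $c,h,\delta_i$ regarded as elements of $\cV$. Monomials in $x,y,z_i$ are formed with $\circ$, and monomials in $c,h,\delta_i$ with the cup product. Put
\[
\kappa=3-\frac s2.
\]

\begin{lemma}\label{lem:relations}
The annihilator of $y^2$ in $\bC[x]$ is generated by $x^3-16x$. For distinct $i,j,l$, we have
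\begin{gather}
y^3=y^2z_i=yz_iz_j=z_iz_jz_l=0,\label{eq:r1}\\
yz_i^2=(4-x)y^2,\qquad(x+4)z_iz_j=0,\label{eq:r2}\\
\textstyle\int z_i^2z_j^2=16,\qquad\int z_i^3z_j=0,\label{eq:r3}\\
(x+4-\kappa y)(x-2y)z_i=0.\label{eq:r4}
\end{gather}
\end{lemma}

\begin{proof}
By the divisor axiom, $h\circ a=ha$. The class $y^2=h^2$ is that of a smooth fibre, near which $\pi$ is a fibre bundle. So $x$ acts on classes pushed forward from this fibre through the small quantum product of $\bP^1\times\bP^1$. This gives $xy^2=h^2c$, $x^2y^2=8[\mathrm{pt}]+8h^2$ and $x^3y^2=16h^2c$, proving the first claim.

\emph{Cup products.} Consideration of supports gives $h^3=h^2\delta_i=h\delta_i\delta_j=\delta_i\delta_j\delta_l=0$. Let $\beta_i^\pm$ be the class of a fibre of $D_i^\pm\to Z_i^\pm$. Then $c\beta_i^\pm=1$, $\delta_i\beta_i^\pm=\mp2$ and $\delta_j\beta_i^\pm=0$. Summing with signs over the four surfaces $D_i^\pm\cap D_j^\pm$, we find
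\[
\textstyle c\,\delta_i\delta_j=0,\qquad\int\delta_i^2\delta_j^2=16,\qquad\int\delta_i^3\delta_j=0.
\]
Next, $\delta_i^2=h^2-4\Sigma$ with $\Sigma=D_i^+D_i^-$. The curve $h\Sigma$ is homologous to a ruling of a smooth fibre, so $h\delta_i^2=-h^2c$. By adjunction, $c|_\Sigma=-K_S+f$, which has square $12-s$. Therefore $\int\delta_i^2c^2=4s-40$ and $\int\delta_i^2hc=-8$. It follows that
\[
\delta_ic^2=(\kappa+2)\,\delta_ihc.
\]
Indeed, both sides have the same degree against $\delta_i$. Both have degree zero against $\delta_j$, and also against $h$ and $c$, because some element of $\Gamma$ sends $\delta_i$ to $-\delta_i$.

\emph{Corrections.} Let $P_i^\pm$ be the operator on $H(Y)$ given by the correspondence $D_i^\pm\times_{Z_i^\pm}D_i^\pm$. We claim that
\begin{equation}\label{eq:delta}
\delta_i\circ a=\delta_ia-2(P_i^+a-P_i^-a).
\end{equation}
A vertical class $d\neq0$ contributes only if $\delta_id\neq0$. Its stable maps then lie over $L_i$. Its two-point cycle has dimension $cd+3$ and is supported on the fivefold $(Y\times_{\bP^2}Y)|_{L_i}$, so it vanishes for $cd\ge3$. It also vanishes for $cd=2$: a connected curve through two general points of $(F_i^+\cup F_i^-)\times S_t$ has degree at least $3$. For $cd=1$, we have $d=\beta_i^\pm$. These curves have normal bundle $\mathcal{O}^2\oplus\mathcal{O}(-1)$, so they are unobstructed, with moduli space $Z_i^\pm$. This proves \eqref{eq:delta}.

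The operator $P_i^\pm$ sends a divisor $a$ to $(a\beta_i^\pm)D_i^\pm$. It commutes with cup product by divisors of degree zero on $\beta_i^\pm$, such as $h$, $\delta_j$ and $c+D_i^\pm$. By Lemma~\ref{lem:model}.a), it sends $(D_i^\pm)^2$ to $-hD_i^\pm$. Expanding $c^2=((c+D_i^\pm)-D_i^\pm)^2$ gives $P_i^\pm(c^2)=D_i^\pm(2c\pm\delta_i)$. Hence
\begin{gather*}
\delta_i\circ\delta_j=\delta_i\delta_j,\qquad\delta_i\circ\delta_i=\delta_i^2+4h,\qquad\delta_i\circ c=\delta_ic-2\delta_i,\\
\delta_j\circ(\delta_ic)=-2\delta_i\delta_j,\qquad\delta_l\circ(\delta_i\delta_j)=0,\qquad\delta_i\circ c^2=\delta_ic^2-4\delta_ic-2\delta_ih.
\end{gather*}
These yield \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:r3}. Finally,
\[
c\circ c=c^2+sh+8,
\]
where the classes $\beta_i^\pm$ contribute $\sum(D_i^++D_i^-)$, and each of the two rulings through a general point contributes $4$. Multiply by $z_i$ and use $\delta_ic=(x+2)z_i$. We obtain
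\[
x^2z_i=\bigl((\kappa+2)y(x+2)-4(x+2)+(s-2)y+8\bigr)z_i=\bigl((\kappa+2)xy-4x+8y\bigr)z_i,
\]
which is \eqref{eq:r4}.
\end{proof}

Let $\cV_\lambda$ be the factor of $\cV$ on which $x$ has the eigenvalue $\lambda$, and put $A=\cV_{-4}$. We keep the names $x,y,z_i$ for the images in these factors.

\begin{lemma}\label{lem:A}
{\rm a)} The algebra $A$ is local. Its maximal ideal $\fm$ satisfies $\fm^5=0$, the $z_i$ form a basis of $\fm/\fm^2$, and $z_i^4\neq0$.

{\rm b)} In $A$, we have $x+4=\kappa y+\kappa'y^2$ for some $\kappa'\in\bC$.

{\rm c)} A derivation of $A$ that sends $y$ to $y$ acts on $\fm^n/\fm^{n+1}$ as the scalar $n/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:relations}, $y^2$ is non-zero in $\cV_4$, $\cV_0$ and $\cV_{-4}$. Moreover, $yz_i^2=4y^2$ and $z_iz_j=0$ in $\cV_0$, while $yz_i^2=8y^2$ and $z_i^2z_j^2\neq0$ in $\cV_{-4}$. The elements in each row of the following table are therefore linearly independent. To see this, multiply a linear relation successively by the listed multipliers and use \eqref{eq:r1}.
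\[
\begin{array}{|c||c|c|c|}
\hline
\text{factor}&\text{elements}&\text{multipliers}&\text{number}\\
\hline\hline
\cV_4&1,\ y,\ y^2&y^2,\ y,\ 1&3\\
\cV_0&1,\ z_i,\ y,\ z_1^2,\ yz_i,\ y^2&y^2,\ yz_i,\ z_2^2,\ y,\ z_i,\ 1&4+2s\\
\cV_{-4}&1,\ z_i,\ y,\ z_iz_j,\ yz_i,\ y^2&y^2,\ yz_i,\ y,\ z_iz_j,\ z_i,\ 1&3+2s+\binom s2\\
\hline
\end{array}
\]
The numbers add up to $\dim\cV$, so each row is a basis.

Expand $z_i^2$ in the basis of $A$. Multiplication by $y$ shows that the coefficients of $1$ and the $z_j$ vanish, and that the coefficient of $y$ is $8$. Pairing with $z_jz_l$ shows, by \eqref{eq:r1} and \eqref{eq:r3}, that the coefficient of $z_jz_l$ vanishes. Thus
\[
z_i^2\in8y+\langle yz_1,\dots,yz_s,y^2\rangle,\qquad z_i^4=64y^2.
\]
So $A$ is local, and the quotients $\fm^n/\fm^{n+1}$ for $n=1,\dots,4$ have the bases $\{z_i\}$, $\{y,z_iz_j\}$, $\{yz_i\}$ and $\{y^2\}$. This proves a).

As $x-2y$ is a unit of $A$, relation \eqref{eq:r4} shows that $x+4-\kappa y$ annihilates $\fm$. The socle of the local Frobenius algebra $A$ is $\bC y^2$, which gives b).

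A derivation preserves $\fm$. Let it send $z_i$ to $\sum_ja_{ij}z_j$ modulo $\fm^2$. Applying it to $z_i^2\equiv8y$ gives $2\sum_ja_{ij}z_iz_j\equiv8y$ modulo $\fm^3$. Hence $a_{ii}=1/2$ and $a_{ij}=0$ for $j\neq i$, and c) follows.
\end{proof}

It is left to show that a nilpotent element of $A$ survives when horizontal curves and all invariant parameters are switched on. The variable counting horizontal degree will have weight $\kappa$. This is the source of the bound $s\ge6$.

\begin{theorem}\label{thm:key}
If $s\ge6$, then $\nu(Y)\ge5$.
\end{theorem}

\begin{proof}
\emph{Step 1. The formal family.} Put $H=H(Y)$; the action of $\Gamma$ on it has finite image. Complete $h$ to a homogeneous basis by elements $\phi_a$, among them $1$, $c$, the $\delta_i$ and $h^2$. Let $R=\bC[[u,w_a]]$, with maximal ideal $\fn$, and put $w=\sum w_a\phi_a$. Denote the coefficients of $1$ and $c$ by $w_0$ and $w_c$. Give $\cH=H\otimes R$ the big quantum product with
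\[
Q^d=u^{h\cdot d},\qquad\tau=\kappa'h^2+w.
\]

This is well defined. For fixed $h\cdot d$, a non-zero invariant has a bounded number of insertions $h^2$, since a plane curve of given degree passes through boundedly many general points. If the other insertions are fixed too, then $c\cdot d$ is bounded, and finitely many $d$ remain by Lemma~\ref{lem:model}.d). For $h\cdot d=0$, an insertion $h^2$ can be moved to any other marked point, leaving an insertion $1$. So the term $\kappa'h^2$ does not affect the vertical product, and $\cH/\fn\cH=\cV$. From now on, products in $\cH$ are written as juxtaposition. Let $e\in\cH$ be the idempotent lifting the unit of $A$.

Regard $\cH$ as a Lie algebra of derivations of $R$, by $\phi_a\mapsto\partial/\partial w_a$ and $h\mapsto u\,\partial/\partial u$. For $\xi\in\cH$, put
\[
\mathcal{L}_\xi(a,b)=[\xi,ab]-[\xi,a]b-a[\xi,b].
\]
Associativity and the existence of a potential formally imply the Hertling--Manin identity $\mathcal{L}_{\xi\eta}=\xi\mathcal{L}_\eta+\eta\mathcal{L}_\xi$ \cite{HM}. It gives $\mathcal{L}_1=0$ and $(1-2e)\mathcal{L}_e=0$. Hence $\mathcal{L}_e=0$ and $\mathcal{L}_{e\xi}=e\mathcal{L}_\xi$. Let $\tau_p$ be the part of $\tau$ in $H^{2p}$. By the dimension axiom, the Euler field $\Eu=c+\sum_p(1-p)\tau_p$ satisfies $\mathcal{L}_{\Eu}(a,b)=ab$.

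\emph{Step 2. A derivation.} Put $H'=\cV_0\oplus\cV_4$. As $h\notin H'$, there is a $\Gamma$-equivariant projection $\Pi\colon H\to H'$ with $\Pi h=0$. For a large real number $M$, define
\[
\xi=e(\Eu+4)+(1-e)(\kappa h-M\,\Pi w).
\]
This vector field is $\Gamma$-invariant. We have $\Eu\equiv x-\kappa'y^2$ modulo $\fn\cH$, so Lemma~\ref{lem:A}.b) gives $\xi\equiv\kappa h$. Therefore $\xi$ preserves $\fn$, and $\xi(u)\equiv\kappa u$ modulo $\fn^2$.

Since $e\xi=e(\Eu+4)$, we have $e\mathcal{L}_\xi(a,b)=eab$. Thus $D(a)=e([\xi,a]+a)$ satisfies
\[
D(ab)=D(a)b+aD(b),\qquad D(ra)=\xi(r)ea+rD(a)\quad(r\in R).
\]
In particular, $D(e)=0$ and $D(a)=D(ea)$. So $D$ is a derivation of $e\cH$ extending $\xi$. It induces a derivation $\overline D$ of $A$. If $\tr$ denotes the trace of the free $R$-algebra $e\cH$, then
\begin{equation}\label{eq:trace}
\xi(\tr a)=\tr(Da).
\end{equation}

\emph{Step 3. The weights.} Define $L\colon H\to H$ by $L(b)=[b,\xi]\bmod\fn$. Then $Lh=0$. The map induced on $H/\bC h$ is the transpose of the action of $\xi$ on $\fn/(\fn^2+Ru)$. The identity $D(eb)=e(b-[b,\xi])$ shows that $L$ preserves $H'$ and induces $1-\overline D$ on $H/H'=A$. Hence $\overline Dy=y$. By Lemma~\ref{lem:A}.c), $L$ acts on $\fm^n/\fm^{n+1}$ as $1-n/2$. On $H'$, it is $-M$ plus an operator independent of $M$, so its eigenvalues there have negative real part.

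Let $R'$ be the quotient of $R$ corresponding to $w\in H^\Gamma$. The derivation $\xi$ descends to $R'$. Its eigenvalues on the cotangent space are $\kappa\le0$ and those of $L$ on $H^\Gamma/\bC h$. Minimality of $S$ gives $(\fm/\fm^2)^\Gamma=0$, so the eigenvalue $1/2$ does not occur. The only eigenvalue with positive real part is therefore $1$, and it is simple.

We remove this eigenvalue. Put $v=\tr(e\xi)\in\fn$. As $D(e\xi)=D(\xi)=e\xi$, equation \eqref{eq:trace} gives $\xi(v)=v$. The product and $e$ do not involve $w_0$, so $v$ is $(\dim A)\,w_0$ plus a series in the other variables. Hence $R''=R'/(v)$ is the power series ring in the variables of $R'$ other than $w_0$. The derivation $\xi$ descends to it. All eigenvalues of $\xi$ on its cotangent space, and thus on each $R''/\fn^j$, have real part $\le0$.

\emph{Step 4. The nilpotent element.} Put $\mathcal{A}=e\cH\otimes_RR''$. The generalized eigenspaces of $D$ for the eigenvalue $1/2$ in the finite-dimensional spaces $\mathcal{A}/\fn^j\mathcal{A}$ form a surjective inverse system. Choose $a\in\mathcal{A}$ in the limit whose image in $A$ is $z_1$ modulo $\fm^2$. For $n\ge1$, the Leibniz rule and \eqref{eq:trace} put $\tr(a^n)$ in the generalized eigenspace of $\xi$ for $n/2$, in each $R''/\fn^j$. By Step~3, $\tr(a^n)=0$. So $a$ is nilpotent. But $a^4$ reduces to $z_1^4\neq0$.

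Finally, in the structure constants of $\QH(Y)$, the factor $Q^de^{\tau'\cdot d}$ is a monomial with exponents $h\cdot d$ and $c\cdot d$ in two independent quantities. The structure constants over $R''$ arise by replacing these with $u$ and $e^{w_c}$, and translating the coefficient of $h^2$ by $\kappa'$. By the finiteness shown in Step~1, this substitution is injective on the ring generated by the structure constants. So $H\otimes\operatorname{Frac}(R'')$ is a scalar extension of $\QH(Y)$, and $\nu(Y)\ge5$.
\end{proof}

\section{Results}

Now $k$ is again any field of characteristic zero.

\begin{theorem}[Symmetric squares of conic bundles]\label{thm:sym}
Let $S\to\bP^1$ be a relatively minimal conic bundle surface over $k$ with $s$ singular geometric fibres.

\smallskip\noindent
{\rm I)} If $s\le3$, then $\Sym^2S$ is rational.

\smallskip\noindent
{\rm II)} If $s\in\{4,5\}$, then $\Sym^2S$ is rational if and only if $\Pic(\oS)$ is stably permutation.

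\smallskip\noindent
{\rm III)} If $s\ge6$, then $\Sym^2S$ is not rational.
\end{theorem}

\begin{proof}
Case I) is Lemma~\ref{lem:small}.a). In case II), sufficiency follows from Lemma~\ref{lem:small}.b) and Proposition~\ref{prop:dp4}. Necessity holds because the Hilbert square of $S$ has geometric Picard group $\Pic(\oS)\oplus\bZ$ \cite{Fo}.

In case III), suppose that $\Sym^2S\sim\bP^4$. The conic bundle and the birational map descend to a finitely generated subfield of $k$. Over this subfield the Galois image can only be larger, so the conic bundle is still relatively minimal. Then Theorems~\ref{thm:obstruction} and~\ref{thm:key} contradict each other.
\end{proof}

\begin{theorem}[The fourfold of lines]\label{thm:lines}
Let $X\subset\bP^6$ be a smooth complete intersection of two quadrics over $k$. Its fourfold of lines $F$ is rational if and only if the following three conditions hold.

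\smallskip\noindent
{\rm i)} $X$ contains a line defined over $k$.

\noindent
{\rm ii)} $\Pic(F_\kbar)$ is stably permutation.

\noindent
{\rm iii)} $s(X)\le5$.

\smallskip\noindent
For $s(X)\le3$, condition {\rm i)} alone is sufficient.
\end{theorem}

\begin{proof}
Condition i) is necessary, so let $\ell\subset X$ be a line over $k$. The planes through $\ell$ on the quadrics of the pencil form a smooth conic bundle surface over $\bP^1$, and $F$ is birational to its symmetric square \cite[Theorem~1.3]{JS}. Its singular fibres lie over the seven singular quadrics. The two components of such a fibre correspond to the two $3$-planes through $\ell$ on that quadric, one from each family. A relatively minimal model $S$ therefore has $s(X)$ singular geometric fibres. Since $F$ is birational to the Hilbert square of $S$, condition ii) holds exactly when $\Pic(\oS)$ is stably permutation. Now apply Theorem~\ref{thm:sym}.
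\end{proof}

\begin{example}\label{ex}
Condition iii) does not follow from the other two. Let $P\in\bQ[t]$ be an irreducible quintic whose Galois group is dihedral of order $10$. Let $\bQ(\sqrt a)$ be the quadratic subfield of its splitting field, and put $\Phi=t(t-1)P$. In the projective space of polynomials $g$ of degree $\le6$, define $X$ by
\[
\sum_{\Phi(\theta)=0}\epsilon_\theta\,\frac{\theta^jg(\theta)^2}{\Phi'(\theta)}=0\qquad(j=0,1),
\]
where $\epsilon_0=a$ and all other $\epsilon_\theta$ are $1$. If $a$ were $1$, Euler's identities would put the plane $\{\deg g\le2\}$ on $X$, and each family of $3$-planes would be defined over $\bQ(\theta)$. For our $a$, the line $\{\deg g\le2,\ g(0)=0\}$ still lies on $X$. Comparing discriminants shows that the families at $\theta=0$ are defined over $\bQ$, while those at $\theta\neq0$ have field of definition $\bQ(\theta,\sqrt a)$. Hence $s(X)=6$, and $F$ is not rational over $\bQ$.

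Over $\bQ(\sqrt a)$, we have $s(X)=0$. Over $\bQ[t]/(P)$, we have $s(X)=2$. So $F$ is rational over extensions of degrees $2$ and $5$. Its Picard lattice is then a direct summand of a permutation lattice. For the dihedral group of order $10$, this implies that it is stably permutation \cite{EM}.
\end{example}

\begin{remarks}
a) The incidence correspondence identifies $\Pic(F_\kbar)\otimes\bQ$ with the middle cohomology of $X_\kbar$ \cite{AC}. The primitive part has a basis indexed by the singular quadrics: take the difference of the quadric surfaces cut on $X$ by the two families of $3$-planes. Thus $F$ has Picard rank one exactly when $s(X)=7$, and it is then irrational.

b) Some cases were known. If $X$ contains a plane over $k$, then $s(X)=0$, and we recover \cite[Theorem~1.1]{JS} for lines in $\bP^6$. Over $\bR$, given i), condition ii) forces $s(X)\le2$. This agrees with the real criterion of \cite{JS}, where $F$ is rational exactly when $S$ is. Case II) of Theorem~\ref{thm:sym} shows that, over other fields, $\Sym^2S$ can be rational although $S$ is not.

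c) We make no claim about stable rationality when $s\ge6$. Nor do we treat $\bP^{2g}$ for $g\ge4$, where one would need a bound for $\nu$ on centres of dimension greater than two.
\end{remarks}

\end{document}
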